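\documentclass[a4paper, reqno, 12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\bfB}{\mathbf{B}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\num}{num}
\DeclareMathOperator{\den}{den}
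\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Log-concavity and saturation for Richardson crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a regular highest weight, each Richardson variety determines a subset of the canonical basis, and these subsets partition the basis into blocks indexed by Bruhat intervals. We show that in type $A$ the normalized characters of all these subsets and blocks are Lorentzian. In particular, their weight multiplicities are log-concave along every root. In every other type we show that both log-concavity and saturation fail, and we determine the saturation factors exactly. In simply-laced type we prove an exchange property for the weights.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Canonical bases and Richardson varieties}

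Let $G$ be a connected complex reductive group with Weyl group $W$ and root lattice $Q$. Let $\lambda$ be a regular dominant weight, and let $\bfB(\lambda)$ be the canonical basis of the simple module $L(\lambda)$. By Kashiwara \cite{Kas93}, the Demazure module $L_w(\lambda)$ and the opposite Demazure module $L^v(\lambda)$ are spanned by subsets $\bfB_w(\lambda)$ and $\bfB^v(\lambda)$ of this basis. For $v\le w$ we call
\[
\bfB_{v,w}(\lambda)=\bfB_w(\lambda)\cap\bfB^v(\lambda)
\]
a \emph{Richardson crystal}. Its weights lie in the Bruhat interval polytope
\[
P_{v,w}(\lambda)=\conv\{u\lambda\mid v\le u\le w\}.
\]

In simply-laced type, Ye \cite{Ye} identified $\bfB_{v,w}(\lambda)$ with the support of the totally positive part of the Richardson variety. He deduced that in type $A$ its weights are \emph{saturated}: they are all the points of $P_{v,w}(\lambda)\cap(\lambda+Q)$. This can also be obtained from Howard's theorem on torus orbits \cite{How07}. Two questions remain. What can be said about the multiplicities of these weights, and what happens in other types?

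Answers have been found in the one-sided case $v=e$:
\begin{itemize}
\item Huh, Matherne, M\'esz\'aros and St.~Dizier \cite{HMMS} proved that normalized Schur polynomials are Lorentzian, and conjectured the same for Demazure characters of $GL_n$. Nguyen-Dang and Wang \cite{NW} proved this for Demazure characters and Demazure atoms of any highest weight, by a construction with Chern classes.
\item Besson, Jeralds and Kiers \cite{BJK} proved that Demazure characters are saturated in the classical types and in types $F_4$ and $G_2$, and conjectured saturation in type $E$.
\end{itemize}
Richardson varieties also appear in the proof in \cite{ND} that normalized skew Schur polynomials are Lorentzian; see also \cite{Zha}. There they enter through their cohomology classes, not through their spaces of sections.

\subsection{Main results}

Each $b\in\bfB(\lambda)$ has a right key $r(b)\in W$, the smallest $w$ with $b\in \bfB_w(\lambda)$. It also has a left key $l(b)$, the largest $v$ with $b\in\bfB^v(\lambda)$. For $\ve,\eta\in\{0,1\}$, let $\bfB^{\ve,\eta}_{v,w}(\lambda)$ be the set of $b$ such that
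\[
\begin{cases} r(b)\le w&\text{if }\ve=0,\\ r(b)=w&\text{if }\ve=1,\end{cases}
\qquad\text{and}\qquad
\begin{cases} l(b)\ge v&\text{if }\eta=0,\\ l(b)=v&\text{if }\eta=1.\end{cases}
\]
Thus $\bfB^{0,0}_{v,w}(\lambda)$ is the Richardson crystal, and the blocks $\bfB^{1,1}_{v,w}(\lambda)$ partition $\bfB(\lambda)$. The characters in the two mixed cases give the coefficients of the Chevalley formula in equivariant $K$-theory.

\begin{thmintro}\label{thmA}
Let $G=GL_n$ and $\lambda=(\lambda_1>\dots>\lambda_n\ge0)$. Let $v\le w$ and $\ve,\eta\in\{0,1\}$, and let $c(\mu)$ be the number of elements of weight $\mu$ in $\bfB^{\ve,\eta}_{v,w}(\lambda)$. Then the polynomial
\[
\sum_\mu c(\mu)\,\frac{t_1^{\mu_1}\cdots t_n^{\mu_n}}{\mu_1!\cdots\mu_n!}
\]
is Lorentzian. In particular, for every weight $\mu$ and every root $\alpha$,
\[
c(\mu)^2\ge c(\mu+\alpha)\,c(\mu-\alpha),
\]
and the weights of $\bfB^{\ve,\eta}_{v,w}(\lambda)$ are all the lattice points of their convex hull.
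\end{thmintro}

We prove this in Section~\ref{sec:lorentz} by writing the numbers $c(\mu)$ as intersection numbers of nef divisors on one smooth irreducible projective variety. The key step turns the holomorphic Lefschetz formula on a resolution of the Richardson variety into the integral of the Euler class of a globally generated bundle. A similar passage from $K$-theory to cohomology is used for the permutohedral variety in \cite{BEST}.

As in the saturation theorem of \cite{Ye}, the weight $\lambda$ is regular. We do not settle the singular case; see Remark~\ref{rem:singular}.

\subsubsection{Saturation in all types}

Let $G$ be simple, and let $d(G)$ be the largest coefficient of its highest root.

\begin{thmintro}\label{thmB}
\leavevmode
\begin{enumerate}
\item Let $\lambda$ be regular, $v\le w$, and $\mu\in P_{v,w}(\lambda)\cap(\lambda+Q)$. There is a positive integer $a\le d(G)$ such that $k\mu$ is a weight of $\bfB_{v,w}(k\lambda)$ for every positive multiple $k$ of $a$.
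\item For each $a$ with $2\le a\le d(G)$, there are such $\lambda,v,w,\mu$ for which $k\mu$ is a weight of $\bfB_{v,w}(k\lambda)$ if and only if $a$ divides $k$.
\end{enumerate}
\end{thmintro}

Call $k\ge1$ a \emph{saturation factor} if $k\mu$ is a weight of $\bfB_{v,w}(k\lambda)$ for all $\lambda,v,w,\mu$ as in (1). By Theorem~\ref{thmB}, the saturation factors are exactly the multiples of $\operatorname{lcm}(1,\dots,d(G))$:
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
type & $A$ & $B,C,D$ & $E_6,G_2$ & $E_7,F_4$ & $E_8$\\ \hline
$d(G)$ & $1$ & $2$ & $3$ & $4$ & $6$\\ \hline
least saturation factor & $1$ & $2$ & $6$ & $12$ & $60$\\ \hline
\end{tabular}
\end{center}
So saturation for Richardson crystals characterizes type $A$, in contrast with the results of \cite{BJK}. Log-concavity characterizes type $A$ as well (Corollary~\ref{cor:gap}). The same constants occur in the work of Kapovich and Millson on tensor products \cite{KM08}.

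The proof, in Section~\ref{sec:sat}, uses total positivity to cover $P_{v,w}(\lambda)$ by the polytopes of toric Richardson varieties. For the whole permutohedron, explicit subdivisions of this kind were constructed by Knutson, Sanchez and Sherman-Bennett \cite{KSS}. They also point out a Richardson variety in type $B_2$ whose generic stabilizer is disconnected. This is the mechanism behind part (2).

\subsubsection{An exchange property}

Although the set of weights can have holes, in simply-laced type it keeps a form of discrete convexity.

\begin{thmintro}\label{thmC}
Let $G$ be simple and simply-laced, and let $S$ be the set of weights of $\bfB_{v,w}(\lambda)$. Let $x$ be a real weight and $\mu\in S$. If some point of $S$ is closer to $x$ than $\mu$ is, then there is such a point on a line $\mu+\BZ\alpha$, with $\alpha$ a root.
\end{thmintro}

This is proved in Section~\ref{sec:exchange}. It is an analogue, valid also in type $E$, of the exchange axiom for the jump systems of Bouchet and Cunningham \cite{BC95}.

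\section{Preliminaries}

\subsection{Richardson varieties}\label{sec:rich}

Fix a pinning of $G$, with maximal torus $T$, Borel subgroups $B^\pm$, simple roots $\alpha_i$ $(i\in I)$ and root subgroups $U_\alpha$. Let $\CB=G/B^+$. We write $\CB_w$ and $\CB^v$ for the closures of the $B^+$-orbit of $w$ and the $B^-$-orbit of $v$, and put $\CB_{v,w}=\CB_w\cap\CB^v$. Let $\CL_\lambda$ be the line bundle with $H^0(\CB,\CL_\lambda)=L(\lambda)^*$.

We use the following standard facts; see \cite{BL03}, \cite{Bri05} and \cite[Chapters 2 and 3]{BK05}.

\begin{enumerate}
\item[(R1)] For $v\le w$, the variety $\CB_{v,w}$ is irreducible and normal, of dimension $\ell(w)-\ell(v)$. Its $T$-fixed points are the $u\in[v,w]$.
\item[(R2)] For regular dominant $\lambda$, the higher cohomology of $\CL_\lambda$ on $\CB_{v,w}$ vanishes, and
\[
H^0(\CB_{v,w},\CL_\lambda)^*=L_w(\lambda)\cap L^v(\lambda).
\]
This space has basis $\bfB_{v,w}(\lambda)$, and it is the linear span of the image of $\CB_{v,w}$ in $\BP(L(\lambda))$.
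\item[(R3)] Schubert varieties have rational singularities. The canonical sheaf of $\CB_w$ is $\CO_{\CB_w}(-\partial\CB_w)\otimes\CL_{-\rho}$, up to a character of $T$. Here $\partial\CB_w$ is the union of the $\CB_{w'}$ with $w'<w$.
\end{enumerate}

In $K_T(\CB)$ put $\xi_{w,0}=[\CO_{\CB_w}]$ and $\xi_{w,1}=[\CO_{\CB_w}(-\partial\CB_w)]$. Define $\xi^{v,0}$ and $\xi^{v,1}$ in the same way from $\CB^v$. Then
\begin{equation}\label{eq:K}
\xi_{w,0}=\sum_{w'\le w}\xi_{w',1},\qquad \xi^{v,0}=\sum_{v'\ge v}\xi^{v',1},\qquad \xi_{w,0}\,\xi^{v,0}=[\CO_{\CB_{v,w}}].
\end{equation}

The keys $r(b)$ and $l(b)$ exist and satisfy $l(b)\le r(b)$. In the path model \cite{Lit94} they are the initial and final directions of the path. So (R2), \eqref{eq:K} and M\"obius inversion give
\begin{equation}\label{eq:char}
\chi_T\big(\CB,\CL_\lambda\cdot\xi_{w,\ve}\cdot\xi^{v,\eta}\big)=\sum_{b\in\bfB^{\ve,\eta}_{v,w}(\lambda)}e^{-\wt(b)}.
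\end{equation}

\subsection{Lorentzian polynomials}\label{sec:lor}

A finite set of lattice points with constant coordinate sum is \emph{M-convex} if it consists of all the lattice points of a polytope whose edges are parallel to vectors $e_i-e_j$. A homogeneous polynomial $f=\sum_\mu c(\mu)t^\mu/\mu!$ with nonnegative coefficients is \emph{Lorentzian} if its support is M-convex and each matrix $\big(c(\nu+e_i+e_j)\big)_{i,j}$ has at most one positive eigenvalue. We allow $f=0$.

Partial derivatives of a Lorentzian polynomial are Lorentzian, and its coefficients satisfy $c(\mu)^2\ge c(\mu+e_i-e_j)c(\mu-e_i+e_j)$. We will use the following theorem of Br\"and\'en and Huh.

\begin{thm}[{\cite[Theorem 4.6]{BH20}}]\label{thm:BH}
Let $H_1,\dots,H_n$ be nef divisors on an irreducible projective variety $Y$. Then
\[
\sum_{|\kappa|=\dim Y}\Big(\int_Y H_1^{\kappa_1}\cdots H_n^{\kappa_n}\Big)\frac{t^\kappa}{\kappa!}
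\]
is Lorentzian.
\end{thm}

\subsection{Total positivity}\label{sec:tp}

Let $\CB_{\ge0}$ be the totally nonnegative flag variety \cite{Lus94}. It is compact and stable under $T_{>0}$. Let $\CB_{v,w,>0}$ be its intersection with the open Richardson variety. Then $\CB_{v,w}\cap\CB_{\ge0}$ is the disjoint union of the $\CB_{v',w',>0}$ with $v\le v'\le w'\le w$.

\begin{thm}[{\cite[Theorem 11.3]{MR04}}]\label{thm:MR}
Let $v\le w$ and $m=\ell(w)-\ell(v)$. There is an open embedding $(\BC^\times)^m\to\CB_{v,w}$ which restricts to a homeomorphism $\BR_{>0}^m\to\CB_{v,w,>0}$. Under this embedding, $T$ scales the $m$ coordinates by roots $\beta_1,\dots,\beta_m$.
\end{thm}

The last assertion is read off from the parametrization. A point is written as a product of factors $y_i(t)$ and $\dot s_i$. Moving an element of $T$ past these factors rescales each parameter by a root.

\section{Log-concavity in type $A$}\label{sec:lorentz}

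In this section we prove Theorem~\ref{thmA}. Let $V=\BC^n$ with basis $e_1,\dots,e_n$, and let $T$ act on $e_j$ by the character $x_j$. Put $E_b=\langle e_1,\dots,e_b\rangle$. The points of $\CB$ are complete flags $F_\bullet$ in $V$.

\subsection{Localization}

For a $T$-module $M$, let $|M|$ be the character of $\det M$. It is a Laurent monomial in $x_1,\dots,x_n$. For a virtual $T$-module $\tau=\sum_{a\ne b}n_{ab}\,x_a/x_b$, put
\[
\num\tau=\prod x_a^{n_{ab}},\qquad \den\tau=\prod x_b^{n_{ab}},\qquad \eu\tau=\prod(x_a-x_b)^{n_{ab}}.
\]
These three expressions are multiplicative in $\tau$, and
\[
\Lambda(\tau):=\prod(1-x_b/x_a)^{n_{ab}}=\frac{\eu\tau}{\num\tau}.
\]

Let $Z$ be a smooth projective $T$-variety whose tangent weights at fixed points all have the form $x_a/x_b$ with $a\neq b$. Localization in $K$-theory gives
\begin{equation}\label{eq:locK}
\chi_T(Z,\zeta)=\sum_{p\in Z^T}\frac{\zeta|_p}{\Lambda(T_pZ)}.
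\end{equation}
We also write $x_j$ for the equivariant first Chern class of the character $x_j$. Let $\CQ$ be an equivariant vector bundle whose weights at fixed points are all among $x_1,\dots,x_n$. Its Euler class restricts at $p$ to the monomial $|\CQ_p|$. So localization in cohomology gives
\begin{equation}\label{eq:locH}
\int_Z e_T(\CQ)=\sum_{p\in Z^T}\frac{|\CQ_p|}{\eu T_pZ}.
\end{equation}
We will compare \eqref{eq:locK} and \eqref{eq:locH} as rational functions of $x_1,\dots,x_n$.

For the flag variety, the tangent space at a fixed flag is $\bigoplus_i\Hom(F_i/F_{i-1},V/F_i)$. Hence
\begin{equation}\label{eq:numB}
\num T_F\CB=\prod_{i=1}^{n-1}|V/F_i|.
\end{equation}

\subsection{Resolutions}

We use a Bott--Samelson variety, written as a variety of subspace configurations as in \cite{Mag98}. For $w\in S_n$, let
\[
r_w(a,b)=\#\{c\le a\mid w(c)\le b\}.
\]
Let $Z_w$ be the variety of arrays $(F^{a,b})_{0\le a,b\le n}$ of subspaces of $V$ which are increasing in both indices and satisfy
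\[
\dim F^{a,b}=r_w(a,b),\qquad F^{n,b}=E_b.
\]
Put $F_a=F^{a,n}$. This defines a $B^+$-equivariant map $\varphi_w:Z_w\to\CB$.

\begin{lem}\label{lem:tower}
The variety $Z_w$ is an iterated $\BP^1$-bundle, and $\varphi_w$ is a resolution of $\CB_w$. At each fixed point $p$, the tangent weights have the form $x_a/x_b$ with $a\ne b$, and
\[
\num T_pZ_w=\prod_{a=1}^n\big|E_{w(a)}/F^{a,w(a)}\big|,\qquad
\den T_pZ_w=\prod_{a=1}^n\big|F_{a-1}/F^{a-1,w(a)-1}\big|.
\]
\end{lem}

\begin{proof}
We construct row $a-1$ of the array from row $a$, in order of increasing $b$. There are three cases.
\begin{itemize}
\item If $b<w(a)$, then $F^{a-1,b}=F^{a,b}$.
\item If $b\ge w(a)$ and $b\notin\{w(1),\dots,w(a-1)\}$, then $F^{a-1,b}=F^{a-1,b-1}$.
\item If $b=w(c)>w(a)$ with $c<a$, then $F^{a-1,b}/F^{a-1,b-1}$ is an arbitrary line in the plane $F^{a,b}/F^{a-1,b-1}$.
\end{itemize}
So $Z_w$ is a tower of $\BP^1$-bundles, one for each inversion of $w$. The image of $\varphi_w$ satisfies $\dim(F_a\cap E_b)\ge r_w(a,b)$, so it lies in $\CB_w$. Over the Schubert cell the only possible array is $F^{a,b}=F_a\cap E_b$. Hence $\varphi_w$ is birational onto $\CB_w$.

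At a fixed point every $F^{a,b}$ is a coordinate subspace. The step $(a,b)$ of the third kind contributes the tangent line
\[
\Hom\big(F^{a-1,b}/F^{a-1,b-1},\ F^{a,b}/F^{a-1,b}\big).
\]

To compute $\num$, fix $c$ and put $b=w(c)$. For $a>c$, the quotient $F^{a,b}/F^{a-1,b}$ is zero unless $(a,b)$ is a step of the third kind. So the product over these steps telescopes to $|F^{n,b}/F^{c,b}|=|E_{w(c)}/F^{c,w(c)}|$.

To compute $\den$, fix $a$. For $b\ge w(a)$, the quotient $F^{a-1,b}/F^{a-1,b-1}$ is zero unless $(a,b)$ is a step of the third kind. So the product over these steps telescopes to $|F^{a-1,n}/F^{a-1,w(a)-1}|$.
\end{proof}

For $\ve\in\{0,1\}$, define a vector bundle on $Z_w$ by
\[
\CQ_{w,\ve}=\bigoplus_{a=1}^n E_{w(a)-\ve}\big/F^{a-\ve,\,w(a)-\ve}.
\]
It is an equivariant quotient of the trivial bundle with fibre $\bigoplus_{b=1}^nE_{b-\ve}$. In this fibre the weight $x_j$ has multiplicity $n-j+1-\ve$.

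\begin{lem}\label{lem:class}
For every $u\in\CB^T$ and $\ve\in\{0,1\}$,
\[
\xi_{w,\ve}|_u=\Lambda(T_u\CB)\sum_{p\in Z_w^T,\ \varphi_w(p)=u}\frac{|(\CQ_{w,\ve})_p|}{\eu T_pZ_w}.
\]
\end{lem}

\begin{proof}
For $\zeta\in K_T(Z_w)$, localization gives
\[
(\varphi_{w*}\zeta)|_u=\Lambda(T_u\CB)\sum_{\varphi_w(p)=u}\frac{\zeta|_p\cdot\num T_pZ_w}{\eu T_pZ_w}.
\]
By (R3) we have $\xi_{w,0}=\varphi_{w*}[\CO_{Z_w}]$. So the case $\ve=0$ follows from Lemma~\ref{lem:tower}.

Again by (R3), the class $\xi_{w,1}$ equals $\varphi_{w*}[\omega_{Z_w}\otimes\varphi_w^*\CL_\rho]$ up to a character of $T$. At $p$, the weight of $\omega_{Z_w}$ is $\den T_pZ_w/\num T_pZ_w$. The weight of $\CL_\rho$ is $\prod_a|F_{a-1}|^{-1}$, if we take $\rho=(n-1,\dots,0)$. By Lemma~\ref{lem:tower}, the numerator of the term at $p$ is therefore
\[
\prod_{a=1}^n\big|F^{a-1,w(a)-1}\big|^{-1}.
\]
This differs from $|(\CQ_{w,1})_p|$ by a monomial independent of $p$. So the formula for $\ve=1$ holds up to a monomial factor independent of $u$.

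To find this factor, take $u=w$. This point is not on $\partial\CB_w$, so $\xi_{w,1}|_w=\xi_{w,0}|_w\ne0$. Its only preimage $p$ has $F^{a,w(a)}=F^{a-1,w(a)-1}\oplus\BC e_{w(a)}$, so $|(\CQ_{w,1})_p|=|(\CQ_{w,0})_p|$. The factor is thus $1$.
\end{proof}

Since $\CB^v=w_0\CB_{w_0v}$, translating by $w_0$ gives a $B^-$-equivariant resolution $\varphi^v:Z^v\to\CB^v$. It carries bundles $\CQ^{v,\eta}$ for which Lemma~\ref{lem:class} computes $\xi^{v,\eta}$. The bundle $\CQ^{v,\eta}$ is a quotient of a trivial bundle in whose fibre the weight $x_j$ has multiplicity $j-\eta$.

\begin{lem}\label{lem:Z}
For $v\le w$, the fibre product $Z=Z_w\times_\CB Z^v$ is smooth, projective and irreducible. At a fixed point $(p,p')$ over $u$,
\[
T_{(p,p')}Z=T_pZ_w+T_{p'}Z^v-T_u\CB
\]
as virtual $T$-modules.
\end{lem}

\begin{proof}
By equivariance, at points over $F\in\CB$ the images of $d\varphi_w$ and $d\varphi^v$ contain the tangent spaces of the orbits $B^+F$ and $B^-F$. These two tangent spaces span $T_F\CB$. So the maps are transverse, which gives smoothness and the formula.

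Schubert varieties are normal, so $\varphi_w$ and $\varphi^v$ have connected fibres. Hence $Z\to\CB_{v,w}$ is a proper surjection with connected fibres onto an irreducible variety. So $Z$ is connected, and therefore irreducible.
\end{proof}

\subsection{The character as an Euler class}

Fix $v,w,\ve,\eta,\lambda$ as in Theorem~\ref{thmA}. Put $m_i=\lambda_i-\lambda_{i+1}$, so that $m_i\ge1$. On $Z$ consider the bundle
\begin{equation}\label{eq:Q}
\CQ=\CQ_{w,\ve}\oplus\CQ^{v,\eta}\oplus\bigoplus_{i=1}^{n-1}(V/F_i)^{\oplus(m_i-1)}.
\end{equation}

\begin{prop}\label{prop:euler}
We have
\[
\int_Ze_T(\CQ)=\sum_\mu c(\mu)\,x_1^{\lambda_1-\mu_1}\cdots x_n^{\lambda_1-\mu_n}.
\]
\end{prop}

\begin{proof}
Apply \eqref{eq:locK} to the left side of \eqref{eq:char}, and insert Lemma~\ref{lem:class} for both $\xi_{w,\ve}$ and $\xi^{v,\eta}$. This gives
\[
\sum_\mu c(\mu)x^{-\mu}=\sum_{u}\ \sum_{p,p'\text{ over }u}\CL_\lambda|_u\cdot\Lambda(T_u\CB)\cdot\frac{|(\CQ_{w,\ve})_p|\,|(\CQ^{v,\eta})_{p'}|}{\eu T_pZ_w\cdot\eu T_{p'}Z^v}.
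\]
Let $F_\bullet$ be the flag $u$. Using \eqref{eq:numB}, we have
\[
\CL_\lambda|_u=|V|^{-\lambda_1}\prod_{i=1}^{n-1}|V/F_i|^{m_i},\qquad
\Lambda(T_u\CB)=\eu T_u\CB\cdot\prod_{i=1}^{n-1}|V/F_i|^{-1}.
\]
By Lemma~\ref{lem:Z}, the term indexed by $(p,p')$ is therefore
\[
|V|^{-\lambda_1}\,\frac{|\CQ_{(p,p')}|}{\eu T_{(p,p')}Z}.
\]
The weights of $\CQ$ at fixed points are among $x_1,\dots,x_n$, so \eqref{eq:locH} applies and gives the result.
\end{proof}

\subsection{A variety with the right intersection numbers}

Each summand of \eqref{eq:Q} is an equivariant quotient of a trivial bundle. In the direct sum of these trivial bundles, the weight $x_j$ has multiplicity
\[
(n-j+1-\ve)+(j-\eta)+\sum_{i=1}^{n-1}(m_i-1)=\lambda_1-\lambda_n+2-\ve-\eta.
\]
Add $\lambda_n+\ve+\eta$ copies of $V$, mapping to zero. We obtain an exact sequence of equivariant bundles
\[
0\to\CK\to Z\times A\to\CQ\to0,
\]
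where $A=A_1\oplus\dots\oplus A_n$, and $A_j$ has weight $x_j$ and dimension $\lambda_1+2$.

The torus $T$ acts freely on $A^\circ=\prod_j(A_j\setminus\{0\})$, with quotient $\mathbf P=(\BP^{\lambda_1+1})^n$. Let $H_j$ be the hyperplane class of the $j$-th factor. Define
\[
\widetilde Z=(Z\times A^\circ)/T,\qquad Y=\big(\CK\cap(Z\times A^\circ)\big)/T,
\]
and let $\pi:\widetilde Z\to\mathbf P$ be the projection.

\begin{thm}\label{thm:Y}
Suppose $\bfB^{\ve,\eta}_{v,w}(\lambda)$ is nonempty. Then $Y$ is a smooth irreducible projective variety of dimension $|\lambda|+n$, and for all $\mu\in\BZ_{\ge0}^n$ with $|\mu|=|\lambda|$,
\[
c(\mu)=\int_YH_1^{\mu_1+1}\cdots H_n^{\mu_n+1}.
\]
\end{thm}

\begin{proof}
The map $\pi$ is a projective, locally trivial fibration with fibre $Z$. The bundle $\CQ$ descends to a bundle $\widetilde\CQ$ on $\widetilde Z$, and the map $Z\times A\to\CQ$ descends to a section of it. The zero scheme of this section is $Y$.

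Since $Z\times A\to\CQ$ is a surjection of vector bundles, the section is transverse to zero. The total space of $\CK$ is smooth and irreducible by Lemma~\ref{lem:Z}. So $Y$ is either empty or smooth and irreducible. It is closed in $\widetilde Z$, and its class is $e(\widetilde\CQ)$.

The line bundle on $\mathbf P$ associated with the character $x_j$ has class $H_j$, since the linear forms on $A_j$ are sections of it. Hence $\pi_*e(\widetilde\CQ)$ is obtained from $\int_Ze_T(\CQ)$ by substituting $H_j$ for $x_j$. By Proposition~\ref{prop:euler},
\[
\pi_*[Y]=\sum_\mu c(\mu)\,H_1^{\lambda_1-\mu_1}\cdots H_n^{\lambda_1-\mu_n}.
\]
Every weight $\mu$ of $L(\lambda)$ satisfies $0\le\mu_j\le\lambda_1$. So this class is nonzero, of codimension $n\lambda_1-|\lambda|$. Therefore $Y$ is nonempty, of dimension
\[
n(\lambda_1+1)-(n\lambda_1-|\lambda|)=|\lambda|+n.
\]
Pairing $\pi_*[Y]$ with $\prod_jH_j^{\mu_j+1}$ gives $c(\mu)$.
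\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
We may assume that $\bfB^{\ve,\eta}_{v,w}(\lambda)$ is nonempty. The divisors $H_j$ are nef on $Y$. So the polynomial $f=\sum_\kappa(\int_YH^\kappa)\,t^\kappa/\kappa!$ is Lorentzian by Theorem~\ref{thm:BH}. By Theorem~\ref{thm:Y},
\[
\frac{\partial^nf}{\partial t_1\cdots\partial t_n}=\sum_\mu c(\mu)\frac{t^\mu}{\mu!}.
\]
Hence this polynomial is Lorentzian. The remaining assertions are the properties recalled in Section~\ref{sec:lor}.
\end{proof}

For $\ve=\eta=0$, the convex hull of the weights is $P_{v,w}(\lambda)$. So the last assertion of Theorem~\ref{thmA} recovers the saturation theorem of \cite{Ye}, and extends it to each block of the partition.

The bases $\{\xi_{v,0}\}$ and $\{\xi^{v,1}\}$ of $K_T(\CB)$ are dual under $\chi_T$ \cite{GK08}. Taking $\ve=0$ and $\eta=1$ in \eqref{eq:char} gives the following.

\begin{cor}
Let $\lambda=(\lambda_1>\dots>\lambda_n\ge0)$, and write
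\[
[\CL_\lambda]\cdot[\CO_{\CB_w}]=\sum_{v,\mu}c^{\mu}_{w,v}\,x^{-\mu}\,[\CO_{\CB_v}]\qquad\text{in }K_T(\CB).
\]
Then $\sum_\mu c^\mu_{w,v}\,t^\mu/\mu!$ is Lorentzian for all $v$ and $w$.
\end{cor}

\begin{remark}\label{rem:singular}
The construction needs $\lambda$ to be regular. The factor \eqref{eq:numB} is cancelled by one copy of each $V/F_i$, so if $m_i=0$ then \eqref{eq:Q} is only a virtual bundle. We do not know whether the normalized character of $H^0(\CB_{v,w},\CL_\lambda)^*$ is Lorentzian for every singular $\lambda$. For $v=e$ this is proved in \cite{NW}.
\end{remark}

\section{Saturation in all types}\label{sec:sat}

In this section we prove Theorem~\ref{thmB}. We assume that $G$ is simple and that $\lambda$ is regular. Write the highest root as $\theta=\sum_ia_i\alpha_i$. Inspection of the root systems shows that every integer $a$ with $2\le a\le d(G)$ occurs among the $a_i$.

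\subsection{Toric Richardson varieties}

Let $Q_{v,w}\subset Q$ be the lattice of characters of $T$ which are trivial on the kernel of the action on $\CB_{v,w}$. In the notation of Theorem~\ref{thm:MR}, it is generated by $\beta_1,\dots,\beta_m$. We call $[v,w]$ \emph{toric} if $T$ has a dense orbit in $\CB_{v,w}$. This happens exactly when the $\beta_k$ are linearly independent.

\begin{lem}\label{lem:toric}
If $[v,w]$ is toric, then the weights of $\bfB_{v,w}(\lambda)$ are exactly the points of $P_{v,w}(\lambda)\cap(v\lambda+Q_{v,w})$.
\end{lem}

\begin{proof}
By (R1), $\CB_{v,w}$ is a normal projective toric variety with character lattice $Q_{v,w}$. The polytope of $\CL_\lambda$ is spanned by its weights $-u\lambda$ at the fixed points. The sections are indexed by the lattice points of this polytope \cite[Section 3.4]{Ful93}. Now apply (R2).
\end{proof}

\begin{prop}\label{prop:cover}
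The polytope $P_{v,w}(\lambda)$ is the union of the polytopes $P_{v',w'}(\lambda)$ over the toric intervals $[v',w']\subset[v,w]$.
\end{prop}

\begin{proof}
Embed $\CB$ in $\BP(L(\lambda))$, and choose a Hermitian form for which the weight spaces are orthogonal. For a point $z$ with weight components $z_\nu$, put
\[
P(z)=\conv\{\nu\mid z_\nu\ne0\},\qquad \Phi(z)=\frac{\sum_\nu\|z_\nu\|^2\,\nu}{\sum_\nu\|z_\nu\|^2}.
\]
The moment map $\Phi$ sends $T_{>0}z$ onto the relative interior of $P(z)$, and sends the closure of this orbit onto $P(z)$. The vertices of $P(z)$ are the weights of the fixed points in $\overline{Tz}$. See \cite{Ati82} and \cite[Section 4.2]{Ful93}.

Let $\mu\in P_{v,w}(\lambda)$. Since $\CB_{v,w,>0}$ is Zariski dense in $\CB_{v,w}$, it contains a point $z$ with $z_{u\lambda}\ne0$ for all $u\in[v,w]$. Then $\mu\in P(z)$. So $\Phi^{-1}(\mu)$ meets $\CB_{v,w}\cap\CB_{\ge0}$. Choose a minimal interval $[v',w']\subset[v,w]$ such that
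\[
C=\Phi^{-1}(\mu)\cap\CB_{v',w',>0}
\]
is nonempty. By minimality, $C=\Phi^{-1}(\mu)\cap\CB_{v',w'}\cap\CB_{\ge0}$, so $C$ is compact. Also $\mu\in P_{v',w'}(\lambda)$. It remains to show that $[v',w']$ is toric.

Apply Theorem~\ref{thm:MR} to $[v',w']$, and let $s$ be the dimension of the span of $\beta_1,\dots,\beta_m$. In logarithmic coordinates $T_{>0}$ acts by translations, so
\[
\CB_{v',w',>0}/T_{>0}\cong\BR^{m-s}.
\]
The image $\overline C$ of $C$ in this quotient is nonempty and compact. It consists of the orbits of those $z$ for which $\mu$ lies in the relative interior of $P(z)$.

We claim that $\overline C$ is open. All points of $\CB_{v',w',>0}$ have the same stabilizer in $T$, so their polytopes $P(z)$ all have dimension $s$. If $z'$ is close enough to $z$, then $P(z')\supset P(z)$. As the dimensions agree, the relative interior of $P(z')$ contains that of $P(z)$. This proves the claim.

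A nonempty compact open subset of $\BR^{m-s}$ exists only if $m=s$. So $[v',w']$ is toric.
\end{proof}

The next lemma is a form of the Borel--de Siebenthal theorem.

\begin{lem}\label{lem:order}
If $Q'\subset Q$ is generated by roots, then every torsion element of $Q/Q'$ has order at most $d(G)$.
\end{lem}

\begin{proof}
Let $\Psi$ be the set of roots in the real span of $Q'$. After conjugating by $W$, we may assume that $\Psi$ is a standard parabolic subsystem. Then the torsion subgroup of $Q/Q'$ is $\BZ\Psi/Q'$. This group is a product of groups $\Gamma$, one for each irreducible component $\Psi_0$ of $\Psi$.

Choose a character of $\Gamma$ whose order is the exponent of $\Gamma$. Write it as $\exp(2\pi i\,y)$, with $y$ a real coweight of $\Psi_0$. The roots of $\Psi_0$ which are integral on $y$ span the whole space. So $y$ is conjugate under the affine Weyl group to a vertex of the fundamental alcove. This vertex is either $0$ or $\omega_j^\vee/a'_j$, where $a'_j$ is a coefficient of the highest root of $\Psi_0$. Hence the exponent of $\Gamma$ is $1$ or $a'_j$.

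If $\Psi_0$ has type $A$, then $\Gamma$ is trivial. At most one component is not of type $A$. Its highest root is a root of $G$, so $a'_j\le d(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}(1)]
By Proposition~\ref{prop:cover}, we have $\mu\in P_{v',w'}(\lambda)$ for some toric interval $[v',w']\subset[v,w]$. The vector $\mu-v'\lambda$ lies in $Q$ and in the real span of $Q_{v',w'}$. So it has finite order $a$ in $Q/Q_{v',w'}$, and $a\le d(G)$ by Lemma~\ref{lem:order}. If $a$ divides $k$, then Lemma~\ref{lem:toric} shows that $k\mu$ is a weight of $\bfB_{v',w'}(k\lambda)$. This set is contained in $\bfB_{v,w}(k\lambda)$.
\end{proof}

\subsection{Sharpness}

We first record a Zariski version of the maps between positive cells used in \cite[Section 4]{Ye}.

\begin{lem}\label{lem:sweep}
Let $v\le w$. If $s_iw>w$, then $\CB_{v,s_iw}=\overline{U_{-\alpha_i}\CB_{v,w}}$. If $s_iv<v$, then $\CB_{s_iv,w}=\overline{U_{\alpha_i}\CB_{v,w}}$.
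\end{lem}

\begin{proof}
In the first case $U_{-\alpha_i}$ preserves both $\CB^v$ and $\CB_{s_iw}$. So $\overline{U_{-\alpha_i}\CB_{v,w}}$ is an irreducible subvariety of $\CB_{v,s_iw}$. It contains the divisor $\CB_{v,w}$. It also contains the curve $\overline{U_{-\alpha_i}w}$, and hence the point $s_iw$. So it is all of $\CB_{v,s_iw}$. The second case is symmetric.
\end{proof}

\begin{prop}\label{prop:example}
Let $j\in I$ with $a_j\ge2$. There is a toric interval $[v,w]$ such that $Q_{v,w}$ is generated by $\theta$ and the $\alpha_i$ with $i\ne j$. In particular, $Q/Q_{v,w}$ is cyclic of order $a_j$, generated by $\alpha_j$.
\end{prop}

\begin{proof}
Choose $u\in W$ such that $u^{-1}\theta$ is a simple root $\alpha_k$. Then $\CB_{u,us_k}$ is a curve on which $T$ acts through the character $\pm\theta$. Put
\[
I_+=\{i\ne j\mid u^{-1}\alpha_i>0\},\qquad I_-=\{i\ne j\mid u^{-1}\alpha_i<0\}.
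\]
The element $u$ is the longest in its coset $W_{I_-}u$. For $i\in I_+$ we have $u^{-1}\alpha_i\ne\alpha_k$, because $\theta$ is not simple. So $(us_k)^{-1}\alpha_i>0$, and $us_k$ is the shortest element of $W_{I_+}us_k$.

Let $c_\pm$ be the product of the $s_i$ with $i\in I_\pm$, in any order. Set
\[
v=c_-u,\qquad w=c_+us_k.
\]
Each factor of $c_-$ lowers the length by one, and each factor of $c_+$ raises it by one. So $\dim\CB_{v,w}=|I|$. By Lemma~\ref{lem:sweep}, the variety $\CB_{v,w}$ is obtained from the curve $\CB_{u,us_k}$ by sweeping successively with one of $U_{\pm\alpha_i}$, for each $i\ne j$.

Let $t\in T$ be killed by $\theta$ and by all $\alpha_i$ with $i\ne j$. Then $t$ fixes the curve pointwise and commutes with these root subgroups. So it acts trivially on $\CB_{v,w}$. Conversely, $\CB_{v,w}$ contains $T$-stable curves with weights $\pm\theta$ and $\pm\alpha_i$ for $i\ne j$, as in the proof of Lemma~\ref{lem:sweep}. This determines $Q_{v,w}$. Its rank is $|I|=\dim\CB_{v,w}$, so the interval is toric.
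\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}(2)]
Choose $j$ with $a_j=a$, and take $[v,w]$ from Proposition~\ref{prop:example}. Let $\lambda=2N\rho$. The polytope $P_{v,w}(\lambda)$ has full dimension, and it contains arbitrarily large balls as $N$ grows. So for large $N$ it contains a point $\mu\in v\lambda+\alpha_j+Q_{v,w}$. By Lemma~\ref{lem:toric}, $k\mu$ is a weight of $\bfB_{v,w}(k\lambda)$ if and only if $k\alpha_j\in Q_{v,w}$. This holds exactly when $a$ divides $k$.
\end{proof}

\begin{cor}\label{cor:gap}
Suppose $G$ is not of type $A$. Then there are a Richardson crystal, a weight $\mu$ and a root $\alpha$ such that $\mu+\alpha$ and $\mu-\alpha$ occur in the crystal, but $\mu$ does not.
\end{cor}

\begin{proof}
Take $a=2$ and $\alpha=\alpha_j$ in the last proof. For large $N$ we can choose $\mu$ so that $\mu\pm\alpha_j\in P_{v,w}(\lambda)$. These two points lie in $v\lambda+Q_{v,w}$, and $\mu$ does not.
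\end{proof}

\begin{example}
In type $D_4$, with central node $2$, take
\[
v=s_2s_1s_3s_4,\qquad w=s_1s_3s_4\,v\,s_2.
\]
This is the interval of Proposition~\ref{prop:example} for $j=k=2$ and $u=v$. We have $w\rho=-v\rho$ and $\rho\in Q$, so $0\in P_{v,w}(\rho)\cap(\rho+Q)$. But
\[
v\rho=\tfrac12(\theta+3\alpha_1+3\alpha_3+3\alpha_4)\notin Q_{v,w}.
\]
So $0$ is not a weight of $\bfB_{v,w}(\rho)$.
\end{example}

\section{The exchange property}\label{sec:exchange}

In this section we prove Theorem~\ref{thmC}. We assume that $G$ is simple and simply-laced, and we normalize the invariant form so that roots have squared length $2$. The proof applies the description of moment polytopes due to Gelfand and Serganova \cite{GS87} in an affine flag variety. The Frenkel--Kac construction was related to fixed points in the affine Grassmannian by Zhu \cite{Zhu09}.

\begin{prop}\label{prop:lift}
Let $S$ be the set of weights of $\bfB_{v,w}(\lambda)$. Every edge of the polytope
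\[
\widehat S=\conv\{(\mu,\tfrac12|\mu|^2)\mid\mu\in S\}
\]
projects to a segment parallel to a root.
\end{prop}

\begin{proof}
Let $M$ be the level one integrable highest weight module of the untwisted affine algebra whose $T$-weights lie in $\lambda+Q$. By Frenkel and Kac \cite{FK80},
\[
M=\bigoplus_{\mu\in\lambda+Q}R\otimes e^\mu,\qquad R=\operatorname{Sym}(t^{-1}\mathfrak t[t^{-1}]),
\]
where $\mathfrak t$ is the Lie algebra of $T$. For homogeneous $p\in R$, the vector $p\otimes e^\mu$ has $T$-weight $\mu$ and energy $\frac12|\mu|^2+\deg p$. The extremal vectors are the multiples of the vectors $1\otimes e^\mu$. The algebra $t\,\mathfrak t[t]$ acts on the polynomial ring $R$ by the derivations with constant coefficients.

The vector $1\otimes e^\lambda$ is killed by the positive root vectors of $G$, since $|\lambda+\alpha|>|\lambda|$ for $\alpha>0$. So it generates a copy of $L(\lambda)$. By (R1) and (R2), for general $gB^+\in\CB_{v,w}$ we have
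\[
g(1\otimes e^\lambda)=\sum_{\mu\in S}p_\mu\otimes e^\mu,\qquad\text{with all }p_\mu\ne0.
\]
For $h\in t\,\mathfrak t[t]$, the operator $\exp h$ translates the variables of $R$. Choose $h$ so that each $(\exp h)p_\mu$ has nonzero constant term, and put
\[
y=(\exp h)\,g(1\otimes e^\lambda).
\]
Then the extremal vectors occurring in $y$ are exactly the $1\otimes e^\mu$ with $\mu\in S$.

The line $[y]$ lies in the orbit of an extremal line under the affine Kac--Moody group. So it lies in a finite-dimensional Schubert variety of a partial affine flag variety. Consider the closure of its orbit under the product of $T$ and loop rotation. The vertices of the moment polytope of this orbit closure come from fixed points, so they are extremal weights. Hence this polytope is $\widehat S$.

Each edge of $\widehat S$ comes from a torus-stable curve. The two fixed points on such a curve differ by the reflection in a real root $\alpha+n\delta$ \cite[Proposition 12.1.7]{Kum02}. So the edge projects to a segment parallel to $\alpha$.
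\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
The function $\frac12|\nu-x|^2$ is an affine function of the lifted point $(\nu,\frac12|\nu|^2)$, and every lifted point of $S$ is a vertex of $\widehat S$. Suppose the vertex over $\mu$ does not minimize this function. Then some adjacent vertex, say over $\mu'$, has a smaller value. By Proposition~\ref{prop:lift}, $\mu'-\mu$ is a real multiple of a root $\alpha$. Since $\mu'-\mu\in Q$ and roots are primitive in $Q$, we get $\mu'\in\mu+\BZ\alpha$.
\end{proof}

\end{document}
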